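# Uniform moment bounds of Fisher's information: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short and elementary proof of Chan and Ing's uniform moment bound for the inverse of Fisher's information matrix, under their original assumptions. The arithmetic–geometric mean inequality handles a fixed parameter and direction, and one averaging step makes the bound uniform. No blocks, truncations, grids or union bounds are needed. The argument also reaches moments of order proportional to the sample size. As an application, the moment bound for least squares estimates in nonlinear stochastic regression is obtained with three of its hypotheses removed.

*AMS subject classifications.* Primary 62J02; secondary 62M10, 60E15.

*Key words and phrases.* Fisher's information matrix, least squares estimates, negative moments, stochastic regression models.

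## 1. Introduction

A central limit theorem for an estimate does not control its moments. In regression, the usual obstacle is the rare event that the information matrix is almost singular. Consider the model

$$
y_t=g_t(\theta_0)+\varepsilon_t,\qquad t=1,\dots,n, \tag{1.1}
$$

with predictable regression functions $g_t$ and martingale difference errors. To expand the mean squared prediction error, or to justify a model selection criterion built on it, one needs the least squares estimate to satisfy

$$
\mathrm E\|n^{1/2}(\hat\theta_n-\theta_0)\|^q=O(1). \tag{1.2}
$$

Chan and Ing [4] derived (1.2) from their main result, Theorem 2.1 of that paper. It states that, for random vectors $\mathbf f_t(\theta)$ obeying conditions (C1)–(C4) below and for every $q\ge1$,

$$
\mathrm E\Big\{\sup_{\theta\in\Theta}\lambda_{\min}^{-q}\Big(n^{-1}\sum_{t=1}^n\mathbf f_t(\theta)\mathbf f_t^{\mathrm T}(\theta)\Big)\Big\}=O(1)\qquad\text{as }n\to\infty. \tag{1.3}
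$$

The choice $\mathbf f_t=\nabla g_t$ gives Fisher's information matrix.

Without the supremum, bounds of this type were obtained for autoregressions by Bhansali and Papangelou [1] and Findley and Wei [5], and under conditional heteroscedasticity by Huang, Ing and Yu [7]. For i.i.d. vectors with no parameter, Mourtada [9] reached $q$ of order $n$ by a PAC-Bayes argument. His bounds also have a sharp dependence on the dimension, which is not pursued here. Uniform bounds for long-memory models are given by Chan, Huang and Ing [3].

The proof of (1.3) in [4] splits the sample into subsequences, and these into blocks whose length is tuned to $q$. On each block the moment is written as a tail integral. At each level of that integral, two families of random variables are truncated, the sphere and $\Theta$ are covered by grids of different meshes, and a union bound is taken. The blocks are then recombined by convexity. We know of no other proof in this generality. Covering and tail integration are also the usual route to the analogous bounds for Malliavin matrices; see Nualart [10, Lemma 2.3.1] and, recently, Moldavskaya [8, Section 4].

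The present proof rests on two observations. First, a negative power of an average is at most a product of *small* negative powers of its terms. At a fixed parameter and direction, this bounds a negative moment of order proportional to $n$ in one step. Second, a Lipschitz function stays small near its minimum, so the minimum can be bounded below in terms of a single integral of a negative power of the function.

Neither device is new in itself. The first is a standard use of the arithmetic–geometric mean inequality. The second is familiar in analysis; Healey and Krömer [6], for example, use it to keep a Jacobian determinant away from zero. Averaging in place of a union bound also underlies [9]. From [4] we keep the idea of conditioning successively along every $d$th observation. The contribution here is to combine these devices so that the rest of the original construction can be dropped.

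Section 2 contains the complete proof of (1.3). Section 3 applies the result to (1.2), with the proof of this application given in the Appendix.

## 2. Uniform bounds on negative moments

Let $\{\mathcal F_t\}$ be a filtration. For each $\theta$ in a nonempty set $\Theta\subset\mathbb R^k$, let $\mathbf f_t(\theta)$ be an $\mathcal F_t$-measurable random vector in $\mathbb R^r$. Write $F_t=\sup_{\theta\in\Theta}\|\mathbf f_t(\theta)\|$, where $\|\cdot\|$ is the Euclidean norm. The assumptions are those of [4].

**(C1)** The set $\Theta$ is bounded, and each $\mathbf f_t$ is continuous on it.

**(C2)** For some integer $d\ge1$ and constants $\delta,\alpha,M>0$,

$$
P\big(s_1<\mathbf a^{\mathrm T}\mathbf f_t(\theta)\le s_2\mid\mathcal F_{t-d}\big)\le M(s_2-s_1)^\alpha\quad\text{a.s.}
$$

whenever $t>d$, $\theta\in\Theta$, $\|\mathbf a\|=1$ and $0<s_2-s_1\le\delta$.

**(C3)** For some $\tau>0$ and random variables $B_t\ge0$ with $\sup_t\mathrm EB_t\le C_1<\infty$,

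$$
\|\mathbf f_t(\theta)-\mathbf f_t(\theta')\|\le B_t\|\theta-\theta'\|\quad\text{a.s.}
$$

whenever $\theta,\theta'\in\Theta$ and $\|\theta-\theta'\|<\tau$.

**(C4)** $\sup_t\mathrm EF_t^2\le C_2<\infty$.

Condition (C2) gives the bound at a single point, and the other three make it uniform. With the convention $0^{-q}=\infty$, the left side of (1.3) is $\mathrm E\Lambda_n^{-q}$, where

$$
\Lambda_n=\inf_{\theta\in\Theta}\ \min_{\|\mathbf a\|=1}\ n^{-1}\sum_{t=1}^n\big(\mathbf a^{\mathrm T}\mathbf f_t(\theta)\big)^2 .
$$

This infimum is measurable by continuity.

**Theorem 2.1.** *Under* (C1)–(C4), *there are positive constants $c$, $C$ and $n_0$ such that*

$$
\mathrm E\Lambda_n^{-q}\le C^q\qquad\text{for all }n\ge n_0\text{ and }0<q\le cn. \tag{2.1}
$$

*In particular,* (1.3) *holds for every $q\ge1$.*

The following lemma moves the supremum outside the expectation.

**Lemma 2.1.** *Let $K$ be a nonempty subset of $\{x\in\mathbb R^D:\|x\|\le R\}$. Let $X$ be a nonnegative continuous random function on $K$, and let $L$ be a random variable such that, for each $x,x'\in K$,*

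$$
X(x)\le L\quad\text{and}\quad|X(x)-X(x')|\le L\|x-x'\|\qquad\text{a.s.} \tag{2.2}
$$

*Then, for $p>D$ and $s=(p-D)/(D+1)$,*

$$
\mathrm E\sup_{x\in K}X(x)^{-s}\le\mathrm EL+3^p(R+1)^D\sup_{x\in K}\mathrm EX(x)^{-p}.
$$

*Proof.* Assume that the right side is finite. By continuity and monotone convergence along a countable dense subset of $K$, it suffices to treat finite $K$. Then $Z=\min_KX$ satisfies $0<Z\le L<\infty$ a.s.

Take $Y$ uniform on the ball of radius $R+1$ about the origin. Let $\xi$ be the point of $K$ nearest to $Y$, with ties broken in a fixed order, and let $\mu$ be the law of $\xi$. This is a nonrandom probability measure on $K$. Every $x\in K$ satisfies $\|\xi-x\|\le\|\xi-Y\|+\|Y-x\|\le2\|Y-x\|$, so for $0<\rho\le1$,

$$
\mu\{x':\|x'-x\|\le2\rho\}\ge P(\|Y-x\|\le\rho)=\rho^D(R+1)^{-D}.
$$

Now fix a realization of $X$ and $L$, let $x$ minimize $X$, and take $\rho=Z/L$. By (2.2), $X\le3Z$ within distance $2\rho$ of $x$. Therefore

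$$
J:=3^p(R+1)^D\int X^{-p}\,d\mu\ \ge\ Z^{-p}(Z/L)^D .
$$

It follows that $Z^{-(p-D)}\le L^DJ\le(L+J)^{D+1}$, that is, $Z^{-s}\le L+J$. Take expectations. ∎

*Proof of Theorem 2.1.* Let $K=\Theta\times\{\mathbf a:\|\mathbf a\|=1\}$. By (C1), $K$ lies in a ball of some radius $R$ about the origin of $\mathbb R^D$, where $D=k+r$. Put

$$
\beta=\alpha/2,\qquad N=\lfloor(n-1)/d\rfloor,\qquad t_i=id+1,
$$

and take $n\ge2d$ so large that $\beta N>D$. For $x=(\theta,\mathbf a)\in K$, define

$$
X(x)=N^{-1}\sum_{i=1}^N|\mathbf a^{\mathrm T}\mathbf f_{t_i}(\theta)| .
$$

Since $N\ge n/(2d)$, the Cauchy–Schwarz inequality gives

$$
\Lambda_n\ge(2d)^{-1}\inf_{x\in K}X(x)^2. \tag{2.3}
$$

First fix $x$. For $t>d$ and $v\ge v_0:=(2/\delta)^\beta$, condition (C2) yields

$$
P\big(|\mathbf a^{\mathrm T}\mathbf f_t(\theta)|^{-\beta}>v\mid\mathcal F_{t-d}\big)\le2^\alpha Mv^{-2}.
$$

Hence $\mathrm E(|\mathbf a^{\mathrm T}\mathbf f_t(\theta)|^{-\beta}\mid\mathcal F_{t-d})\le A:=v_0+2^\alpha M/v_0$ a.s. Apply the arithmetic–geometric mean inequality, and then condition successively on $\mathcal F_{t_{N-1}},\dots,\mathcal F_{t_0}$, to obtain

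$$
\mathrm EX(x)^{-\beta N}\le\mathrm E\prod_{i=1}^N|\mathbf a^{\mathrm T}\mathbf f_{t_i}(\theta)|^{-\beta}\le A^N. \tag{2.4}
$$

Next, put $L_t=B_t+(1+2/\tau)F_t$. For $x'=(\theta',\mathbf a')\in K$,

$$
|\mathbf a^{\mathrm T}\mathbf f_t(\theta)-\mathbf a'^{\mathrm T}\mathbf f_t(\theta')|\le\|\mathbf f_t(\theta)-\mathbf f_t(\theta')\|+F_t\|\mathbf a-\mathbf a'\|\le L_t\|x-x'\|\quad\text{a.s.}
$$

Here we used (C3) if $\|\theta-\theta'\|<\tau$, and $\|\mathbf f_t(\theta)-\mathbf f_t(\theta')\|\le2F_t$ otherwise. Thus (2.2) holds with $L=N^{-1}\sum_iL_{t_i}$. By (C3) and (C4), $\mathrm EL\le C_3:=C_1+(1+2/\tau)C_2^{1/2}$.

Lemma 2.1 with $p=\beta N$, together with (2.4), now gives

$$
\mathrm E\sup_{x\in K}X(x)^{-s}\le C_3+(R+1)^D(3^\beta A)^N,\qquad s=\frac{\beta N-D}{D+1}. \tag{2.5}
$$

Both $N/n$ and $s/n$ have positive limits. So there are constants $c,C_4>0$ such that, for all large $n$, we have $s\ge2cn$ and the bound in (2.5) is at most $C_4^s$. For $0<q\le cn$, (2.3) and Jensen's inequality yield

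$$
\mathrm E\Lambda_n^{-q}\le(2d)^q\Big(\mathrm E\sup_{x\in K}X(x)^{-s}\Big)^{2q/s}\le(2dC_4^2)^q. \qquad ∎
$$

**Remark 1.** Markov's inequality and (2.1) with $q=cn$ give

$$
P(\Lambda_n\le\epsilon)\le(C\epsilon)^{cn}\qquad\text{for all }\epsilon>0\text{ and }n\ge n_0. \tag{2.6}
$$

The range of $q$ in (2.1) has the best possible order. Indeed, if $r=1$ and the $\mathbf f_t$ are independent standard normal variables not depending on $\theta$, then $n\Lambda_n$ has the $\chi^2_n$ law, and $\mathrm E\Lambda_n^{-q}=\infty$ for $q\ge n/2$.

**Remark 2.** Condition (C2) was used only for intervals centered at zero. Moreover, the last step needs only that $\mathrm EL$ grow at most exponentially in $n$. The theorem therefore remains true when $\mathrm EB_t$ and $\mathrm EF_t$ grow at most exponentially in $t$.

## 3. Applications to stochastic regression models

The tail bound (2.6) also shortens the route to (1.2). In model (1.1), let $\{\varepsilon_t\}$ be martingale differences for a filtration $\{\mathcal G_t\}$. Suppose that $g_t$ is $\mathcal G_{t-1}$-measurable, continuous on a compact set $\Theta_1\subset\mathbb R^k$, and twice continuously differentiable on a ball $U=\{\theta:\|\theta-\theta_0\|<\delta_1\}\subset\Theta_1$. Let $\hat\theta_n$ be a measurable minimizer of $\sum_{t=1}^n(y_t-g_t(\theta))^2$ over $\Theta_1$.

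Write $h_t(\theta)=g_t(\theta)-g_t(\theta_0)$ and $\mathcal F_t=\mathcal G_{t-1}$. Matrices carry the Frobenius norm.

**Theorem 3.1.** *Let $q\ge1$, and assume the following.*

(i) *Conditions* (C2) *and* (C4) *hold for $\mathbf f_t=\nabla g_t$ and $\Theta=\{\theta_0\}$. Also, $\sup_t\mathrm E\|\varepsilon_t\nabla g_t(\theta_0)\|^{\max\{q,2\}}<\infty$ and $\mathrm EW_n^q=O(1)$, where*

$$
W_n=\sup_{\theta\in U}\Big\|n^{-1/2}\sum_{t=1}^n\varepsilon_t\nabla^2g_t(\theta)\Big\|.
$$

(ii) *Whenever $\delta_2>0$ and $\Theta_2=\{\theta\in\Theta_1:\|\theta-\theta_0\|\ge\delta_2\}$ is nonempty,* (C2)–(C4) *hold for $\mathbf f_t=h_t$ and $\Theta=\Theta_2$. Also, $\mathrm ET_n^{q_2}=O(n^{-\nu q_2})$ for some $\nu>0$ and $q_2\ge q/(2\nu)$, where*

$$
T_n=\sup_{\theta\in\Theta_2}\Big|n^{-1}\sum_{t=1}^n\varepsilon_th_t(\theta)\Big|.
$$

(iii) *For some $H>0$,*

$$
P\Big(\sup_{\theta\in U}n^{-1}\sum_{t=1}^n\|\nabla^2g_t(\theta)\|^2>H^2\Big)=O(n^{-q/2}).
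$$

*Then* (1.2) *holds.*

**Remark 3.** This contains Theorem 2.2 of [4]. In the equation numbering of that paper:

- Our (i) follows from their (C2) and (C4) for the gradient, (2.8), (2.10) and the conditional moment bound on $\varepsilon_t$.
- Our (ii) follows from their condition (ii).
- Our (iii) follows from their (2.14), with $H^2=k^2\bar M$.

Their hypotheses (2.9), (2.12) and (2.13) are not needed. The remaining ones are verified for ARMA models in Section 3 and Appendix B of [4], and that verification is not repeated here.

## Appendix: Proof of Theorem 3.1

Comparing the sums of squares at $\hat\theta_n$ and $\theta_0$ gives the usual basic inequality

$$
n^{-1}\sum_{t=1}^nh_t^2(\hat\theta_n)\le2n^{-1}\sum_{t=1}^n\varepsilon_th_t(\hat\theta_n). \tag{A.1}
$$

Pairing it with a lower bound on the left side is a standard strategy; see, for example, Ziemann and Tu [11].

By (i), (iii) and (2.6), there is $b>0$ such that, outside an event of probability $O(n^{-q/2})$,

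$$
\lambda_{\min}\Big(n^{-1}\sum_{t=1}^n\nabla g_t(\theta_0)\nabla g_t(\theta_0)^{\mathrm T}\Big)\ge4b^2,\qquad\sup_{\theta\in U}n^{-1}\sum_{t=1}^n\|\nabla^2g_t(\theta)\|^2\le H^2. \tag{A.2}
$$

Set $\delta_2=\min\{\delta_1,2b/H\}$. By (ii), (2.6) and Markov's inequality, there is $b'>0$ such that, outside another event of probability $O(n^{-q/2})$,

$$
\inf_{\theta\in\Theta_2}n^{-1}\sum_{t=1}^nh_t^2(\theta)>b'\ge2T_n. \tag{A.3}
$$

If $\Theta_2$ is empty, (A.3) is omitted. Let $G_n$ be the event on which (A.2) and (A.3) hold, and put $u=\hat\theta_n-\theta_0$.

On $G_n$, (A.1) and (A.3) force $\|u\|<\delta_2$. Taylor's formula then gives

$$
h_t(\hat\theta_n)=u^{\mathrm T}\nabla g_t(\theta_0)+\int_0^1(1-v)\,u^{\mathrm T}\nabla^2g_t(\theta_0+vu)\,u\,dv .
$$

By (A.2) and Minkowski's inequality,

$$
\Big(n^{-1}\sum_{t=1}^nh_t^2(\hat\theta_n)\Big)^{1/2}\ge2b\|u\|-\tfrac12H\|u\|^2\ge b\|u\|.
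$$

The same expansion bounds the right side of (A.1) by $2n^{-1/2}\|u\|(V_n+\delta_2W_n)$, where $V_n=\|n^{-1/2}\sum_{t=1}^n\varepsilon_t\nabla g_t(\theta_0)\|$. Hence $n^{1/2}\|u\|\le2b^{-2}(V_n+\delta_2W_n)$ on $G_n$, and

$$
\mathrm E\|n^{1/2}u\|^q\le(2b^{-2})^q\,\mathrm E(V_n+\delta_2W_n)^q+n^{q/2}(\operatorname{diam}\Theta_1)^qP(G_n^c).
$$

The last term is $O(1)$, and so is $\mathrm EW_n^q$.

It remains to bound $V_n$. For real martingale differences $\zeta_t$ and $m\ge2$, Burkholder's inequality [2] states that $\mathrm E|\sum_{t\le n}\zeta_t|^m\le c_m\mathrm E(\sum_{t\le n}\zeta_t^2)^{m/2}$, with $c_m$ depending only on $m$. By convexity, this is at most $c_mn^{m/2}\max_{t\le n}\mathrm E|\zeta_t|^m$. Applying it to each coordinate of $\varepsilon_t\nabla g_t(\theta_0)$ with $m=\max\{q,2\}$ gives $\mathrm EV_n^q=O(1)$, and (1.2) follows. ∎
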